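\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Alternating and symmetric groups are proficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick, Kantor, Kassabov and Lubotzky proved that, when $n-2$ is a prime congruent to $3$ modulo $4$, the group $A_n$ and its double cover satisfy $\dim H^2(X,M)\le \dim M$ for all modules $M$, and that $A_n$, $S_n$ and their double covers are proficient. We give a short proof, by one induction on $n$ that works in all characteristics. It applies to every $n\ge5$.
\end{abstract}

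\maketitle

\section{Introduction}\label{intro}

Let $G\neq1$ be a finite group. Write $d(G)$ for its minimal number of generators and $M(G)$ for its Schur multiplier. A \emph{profinite presentation} of $G$ with $d$ generators and $r$ relations expresses $G$ as the quotient of the free profinite group of rank $d$ by the closed normal subgroup generated by $r$ elements. Necessarily $r-d\ge d(M(G))$, and $G$ is \emph{proficient} \cite{GrK} if equality can be achieved.

Proficiency can be tested by cohomology. All our modules are finite-dimensional over a field. For a nonzero $G$-module $M$, put
\[
\nu_2(M)=\left\lceil\frac{\dim H^2(G,M)-\dim H^1(G,M)+\dim H^0(G,M)}{\dim M}\right\rceil .
\]
By \cite{Lu} (see also \cite{GrK}), the least number of relations in a profinite presentation of $G$ with $d(G)$ generators is
\begin{equation}\label{formula}
d(G)-1+\max_{p,M}\nu_2(M),
\end{equation}
the maximum being over all primes $p$ and irreducible $\F_pG$-modules $M$.

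Guralnick, Kantor, Kassabov and Lubotzky conjectured that the universal cover $X$ of any finite nonabelian simple group satisfies $\dim H^2(X,M)\le\dim M$ \cite[Conjecture 1.11]{GKKL}. For $A_n$ they had obtained this bound in odd characteristic, and the bound $3\dim M$ in general \cite{GKKL2}. The main results of \cite{GKKL}, Theorems 1.13 and 1.14(a)--(c), concern degree $p+2$ with $p$ prime. For $p\equiv3 \bmod 4$ they give the conjectured bound for $A_{p+2}$ and $2A_{p+2}$, and the proficiency of $A_{p+2}$, $S_{p+2}$ and their double covers. For $p\equiv2\bmod3$ they give the proficiency of $S_{p+2}$. We will prove these results without the arithmetic hypotheses:

\begin{theorem}\label{coho}
Let $n\ge5$, and let $X$ be $A_n$ or its double cover $2A_n$. Then $\dim H^2(X,M)\le\dim M$ for every field $k$ and every $kX$-module $M$.
\end{theorem}

Unless $n=6$ or $7$, these are all the quasisimple groups with $X/Z(X)\cong A_n$. The $3$-fold and $6$-fold covers of $A_6$ and $A_7$ do not occur in the results just quoted, and we do not treat them.

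\begin{theorem}\label{prof}
Each of the following groups is proficient, and has a profinite presentation with $2$ generators and the stated number of relations:
\begin{enumerate}
\item[\rm(a)] $A_n$ for $n\ge5$ and $S_n$ for $n\ge4$, with $3$ relations;
\item[\rm(b)] $2A_n$ for $n\ge5$, with $2$ relations $(3$ if $n=6$ or $7)$;
\item[\rm(c)] either double cover $2S_n$ for $n\ge5$, with $2$ relations.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{GKKL}. In characteristic $2$ it combines Carmichael's presentation with a $2$-homogeneous group of odd order, which is the source of the condition on the degree. It also uses a theorem of Guralnick and Saxl on generation by conjugates, a bound of Guralnick and Kimmerle for $H^1$, and a computer calculation. Odd characteristic comes from the separate analysis in \cite[\S6]{GKKL2}, and the case $p\equiv2\bmod3$ from explicit presentations in \cite{GKKL3}. None of these ingredients is needed here. Apart from (\ref{formula}) and textbook cohomology, we use only Schur's results on covering groups and the free action of $\SL(2,5)$ on the $3$-sphere.

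The idea is to fix $M$ and restrict it along $2A_n>2A_{n-1}>\dots>2A_5$. An action on a graph bounds the change in $\dim H^2$ at each step, and these bounds telescope. Our graph is the coset graph of two point stabilizers. The corresponding amalgam, together with restriction of its relations to a smaller degree, was used at the end of \cite[\S6]{GKKL} for one module, the heart of the permutation module. Induction along stabilizers, and the use of spare points to contract cycles as in Lemma~\ref{key}, are familiar from homological and representation stability (compare \cite{CEFN}).

Section \ref{prelim} lists the standard facts we need, and \S\ref{cycles} describes the graph. Theorem~\ref{coho} is proved in \S\ref{alt}, and Theorem~\ref{prof} in \S\ref{pres}.

\section{Preliminaries on cohomology}\label{prelim}

Our reference for cohomology is \cite{Br}. If $C=\langle g\rangle$ is a finite cyclic group and $W$ is a $kC$-module, then $H^1(C,W)$ is a subspace of the space of coinvariants $W_C=W/(g-1)W$. Hence
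\begin{equation}\label{cyclic}
\dim H^1(C,W)\le\dim W_C=\dim W^C .
\end{equation}
If $Z$ is central in $G$ and $M$ is a $G/Z$-module with $M^G=0$, then $H^1(Z,M)^G=\Hom(Z,M^G)=0$. The inflation restriction sequence then gives
\begin{equation}\label{central}
\dim H^2(G/Z,M)\le\dim H^2(G,M).
\end{equation}
By the universal coefficient theorem,
\begin{equation}\label{rank}
\dim H^2(G,\F_p)-\dim H^1(G,\F_p)\ \text{ is the $p$-rank of $M(G)$.}
\end{equation}

Schur \cite{Sch} showed that $M(S_n)$ has order $2$ for $n\ge4$, and that for $n\ge5$ the group $M(A_n)$ is cyclic, of order $6$ if $n=6,7$ and of order $2$ otherwise. Thus $M(2A_n)$ has order $3$ if $n=6,7$ and is trivial otherwise. A product of two disjoint transpositions lifts to an element of order $4$ in $2A_n$, so the preimage of the natural subgroup $A_5$ is $\SL(2,5)$. Both double covers $2S_n$ have derived group $2A_n$.

\section{Some permutation modules}\label{cycles}

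Fix $n\ge5$, a field $k$ and a $k[2A_n]$-module $M$. For $2\le m\le n$, let $G_m$ be the preimage in $2A_n$ of the alternating group on $\{1,\dots,m\}$.

Let $4\le m\le n$. Let $P_m$ be the permutation module for $G_m$, with basis $v_1,\dots,v_m$, and let $E_m\subset P_m\otimes P_m$ be the span of the $v_i\otimes v_j$ with $i\ne j$. Since $A_m$ is $2$-transitive,
\[
P_m\cong k[G_m/G_{m-1}]\quad\text{and}\quad E_m\cong k[G_m/G_{m-2}].
\]
Consider the bipartite graph with vertices $1,\dots,m$ and $1',\dots,m'$, in which $i$ is joined to $j'$ whenever $i\ne j$. It is connected, so its augmented chain complex gives an exact sequence of $kG_m$-modules
\begin{equation}\label{graph}
0\to R_m\to E_m\xrightarrow{\ \partial\ }P_m\oplus P_m\xrightarrow{\ \varepsilon\ }k\to0 .
\end{equation}
Here $\partial(v_i\otimes v_j)=(v_i,-v_j)$, and $\varepsilon$ adds all coordinates. The cycle space $R_m$ consists of those $\sum x_{ij}\,v_i\otimes v_j\in E_m$ for which all row and column sums of $(x_{ij})$ vanish. The $4$-cycles of the graph give the elements
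\[
(v_i-v_s)\otimes(v_j-v_t)\in R_m\qquad(i,j,s,t\text{ distinct}),
\]
which we call \emph{squares}.

\begin{lemma}\label{squares}
The squares span $R_m$.
\end{lemma}

\begin{proof}
The space $R_m$ is spanned by closed walks, viewed as $1$-chains. A closed walk of length at most $4$ gives $0$ or a square. In a longer closed walk $x_0x_1x_2\cdots$, the vertices $x_0,x_2,x_4$ are on the same side of the graph, so they have a common neighbor $y$ since $m\ge4$. The walk is then the sum of $x_0x_1x_2yx_0$, $x_2x_3x_4yx_2$ and the shorter closed walk $x_0yx_4x_5\cdots$. Now use induction on the length.
\end{proof}

Let $r_m$ be the rank of the restriction map
\[
\rho_m\colon\Hom_{G_m}(E_m,M)\to\Hom_{G_m}(R_m,M).
\]
A homomorphism on $R_m$ need not extend to $E_m$. The main point is that it does extend after we discard two points, and that discarding them loses no information:

\begin{lemma}\label{key}
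If $m\ge6$, then $\dim\Hom_{G_m}(R_m,M)\le r_{m-2}$.
\end{lemma}

\begin{proof}
Since $A_m$ is $4$-transitive, Lemma~\ref{squares} shows that any one square generates $R_m$ as a $G_m$-module. As $R_{m-2}\subset R_m$ contains a square, each $f\in\Hom_{G_m}(R_m,M)$ is determined by $f|_{R_{m-2}}$.

Define a $G_{m-2}$-homomorphism $\theta\colon E_{m-2}\to R_m$ by
\[
\theta(v_i\otimes v_j)=(v_i-v_{m-1})\otimes(v_j-v_m).
\]
If $x\in R_{m-2}$, then $\theta(x)=x$ because the row and column sums of $x$ vanish. Hence $f|_{R_{m-2}}=\rho_{m-2}(f\theta)$ lies in the image of $\rho_{m-2}$.
\end{proof}

\section{Cohomology of alternating groups}\label{alt}

We keep the notation of \S\ref{cycles}, and write
\[
a_m=\dim H^0(G_m,M),\quad b_m=\dim H^1(G_m,M),\quad c_m=\dim H^2(G_m,M).
\]
Let $\kappa_m$ and $e_m$ be the dimensions of the kernel and cokernel of the restriction map $H^1(G_m,M)\to H^1(G_{m-1},M)$, so that $e_m=b_{m-1}-b_m+\kappa_m$.

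\begin{proposition}\label{step}
\leavevmode
\begin{enumerate}
\item If $m\ge4$, then $r_m+\kappa_m=a_{m-2}-2a_{m-1}+a_m$.
\item If $m\ge6$, then $c_m+e_m+r_m\le c_{m-1}+e_{m-1}+r_{m-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut (\ref{graph}) into two short exact sequences at $B=\ker\varepsilon$, and apply $\Ext^*_{kG_m}(-,M)$. By Shapiro's Lemma we obtain the following exact sequences, in which $H^i(G_j)$ stands for $H^i(G_j,M)$:
\begin{multline*}
0\to H^0(G_m)\to H^0(G_{m-1})^{\oplus2}\to\Hom_{G_m}(B,M)\to H^1(G_m)\to H^1(G_{m-1})^{\oplus2}\\
\to\Ext^1_{kG_m}(B,M)\to H^2(G_m)\to H^2(G_{m-1})^{\oplus2},
\end{multline*}
\begin{multline*}
0\to\Hom_{G_m}(B,M)\to H^0(G_{m-2})\xrightarrow{\ \rho_m\ }\Hom_{G_m}(R_m,M)\\
\to\Ext^1_{kG_m}(B,M)\to H^1(G_{m-2}).
\end{multline*}
Both components of $H^i(G_m)\to H^i(G_{m-1})^{\oplus2}$ are the restriction map, so this map has the same kernel and rank as restriction.

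Computing $\dim\Hom_{G_m}(B,M)$ from each sequence gives
\[
2a_{m-1}-a_m+\kappa_m=a_{m-2}-r_m,
\]
which is (1).

In the first sequence, the cokernel of $H^1(G_m)\to H^1(G_{m-1})^{\oplus2}$ has dimension $b_{m-1}+e_m$, and the kernel of the last map has dimension at least $c_m-c_{m-1}$. This bounds $\dim\Ext^1_{kG_m}(B,M)$ from below. The second sequence and Lemma~\ref{key} bound it from above:
\[
b_{m-1}+e_m+c_m-c_{m-1}\le\dim\Ext^1_{kG_m}(B,M)\le r_{m-2}-r_m+b_{m-2}.
\]
Since $b_{m-2}-b_{m-1}\le e_{m-1}$, this proves (2).
\end{proof}

At the bottom of the chain, $G_5\cong\SL(2,5)$, the group $G_4$ has a normal Sylow $2$-subgroup $Q$ of index $3$, the group $G_3$ is cyclic of order $6$, and $G_2$ is central of order $2$.

\begin{lemma}\label{base}
\leavevmode
\begin{enumerate}
\item $a_5-b_5+c_5\le a_3$.
\item If $M$ is an irreducible $k[2A_n]$-module, then $b_4-\kappa_4\le a_4$.
\end{enumerate}
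\end{lemma}

\begin{proof}
(1) The binary icosahedral group $G_5$ is a subgroup of the group $S^3$ of unit quaternions, and $\Sigma=S^3/G_5$ is a closed orientable $3$-manifold. Regard $M$ as a local system on $\Sigma$. Since $S^3$ is $2$-connected, $H^i(\Sigma,M)\cong H^i(G_5,M)$ for $i\le2$. By Poincar\'e duality, $H^3(\Sigma,M)\cong H_0(\Sigma,M)=M_{G_5}$. The alternating sum of the dimensions of these four spaces is $\chi(\Sigma)\dim M=0$. Therefore, using (\ref{cyclic}),
\[
a_5-b_5+c_5=\dim M_{G_5}\le\dim M_{G_3}=a_3 .
\]

(2) If $k$ does not have characteristic $2$, then $b_4=\dim H^1(G_4/Q,M^Q)\le a_4$ by (\ref{cyclic}). In characteristic $2$, the central subgroup $G_2$ acts trivially on $M$. Restriction from $G_3$ to $G_2$ is injective since the index is odd, so $b_4-\kappa_4$ is the rank of the restriction map $H^1(G_4,M)\to H^1(G_2,M)$. Its image lies in $\Hom(G_2,M)^{G_4}\cong M^{G_4}$, which has dimension $a_4$.
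\end{proof}

\begin{proof}[Proof of Theorem~\ref{coho}]
By the long exact sequence for cohomology, we may assume that $M$ is irreducible. First let $X=2A_n$. Adding $r_{m-1}$ to both sides of Proposition~\ref{step}(2) shows that $c_m+e_m+r_m+r_{m-1}$ is a nonincreasing function of $m$ for $5\le m\le n$. Its four terms are nonnegative. Hence, by Proposition~\ref{step}(1) and Lemma~\ref{base},
\begin{align*}
c_n&\le c_5+e_5+r_5+r_4\\
&=c_5+b_4-b_5+(r_5+\kappa_5)+r_4\\
&=c_5+b_4-b_5+(a_3-2a_4+a_5)+(a_2-2a_3+a_4-\kappa_4)\\
&=a_2+(a_5-b_5+c_5-a_3)+(b_4-\kappa_4-a_4)\\
&\le a_2\le\dim M.
\end{align*}

Now let $X=A_n$. If $M$ is nontrivial, apply (\ref{central}) and the case just proved. If $M=k$, then $\dim H^2(A_n,k)\le1$ since $A_n$ is perfect and $M(A_n)$ is cyclic.
\end{proof}

\section{Proficient presentations}\label{pres}

\begin{proof}[Proof of Theorem~\ref{prof}]
For $S_4$ use the classical presentation $\langle x,y\mid x^2,y^3,(xy)^4\rangle$. Let $X$ be any other group in the theorem. Its derived group $Y$ is $A_n$ or $2A_n$, and $C=X/Y$ has order at most $2$. Also $d(X)=2$, since $A_n$ and $S_n$ are $2$-generated and the double covers do not split.

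Let $M$ be a nontrivial irreducible $\F_pX$-module, and put $W=H^1(Y,M)$. Either $M^Y=0$, or $p$ is odd and $M$ is the sign module. In both cases $H^i(C,M^Y)=0$ for all $i$. The Hochschild--Serre spectral sequence therefore gives $H^1(X,M)\cong W^C$ and
\[
\dim H^2(X,M)\le\dim H^1(C,W)+\dim H^2(Y,M).
\]
By (\ref{cyclic}) and Theorem~\ref{coho}, the right side is at most $\dim H^1(X,M)+\dim M$. Thus $\nu_2(M)\le1$.

On the other hand, $\max_p\nu_2(\F_p)=1+d(M(X))$ by (\ref{rank}). So (\ref{formula}) provides a profinite presentation of $X$ with $2$ generators and $2+d(M(X))$ relations, and $X$ is proficient.

The multipliers needed for (a) and (b) were listed in \S\ref{prelim}. For (c) we check that $M(2S_n)=1$. If $p$ is odd, then $H^2(2S_n,\F_p)\cong H^2(S_n,\F_p)=0$. If $p=2$, then $H^1(2A_n,\F_2)=H^2(2A_n,\F_2)=0$, so the same spectral sequence gives
\[
\dim H^2(2S_n,\F_2)\le\dim H^2(C,\F_2)=1=\dim H^1(2S_n,\F_2).
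\]
Now apply (\ref{rank}).
\end{proof}

\noindent\textbf{Remark.}
Parts (d)--(f) of \cite[Theorem 1.14]{GKKL} record, as direct consequences of the earlier paper \cite{GKKL2}, that $\SL(2,q)$ for $q\ge4$, $\PSL(3,q)$ for $q\equiv1\bmod3$ and $\PSL(4,q)$ for odd $q$ are proficient. These statements are independent of the results above, and we claim no simplification of them. The deduction runs as follows. By \cite[\S7 and Theorem E]{GKKL2}, the ratio $\dim H^2(\SL(l,q),M)/\dim M$ is at most $1$ for $l=2$ and $q\ge4$, and at most $2$ for $l=3,4$. By (\ref{central}), the same bounds hold for $\nu_2(M)$ when $M$ is a nontrivial irreducible module for the group in question. Since the two projective groups have nontrivial multiplier, (\ref{formula}) and (\ref{rank}) give proficiency.

\end{document}
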